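\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\PVar}{\mathbf{ProjVar}}
\newcommand{\SmComp}{\mathbf{SmComp}}
\newcommand{\Blow}{\mathbf{Blow}}
\newcommand{\Ks}{K^\square}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
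\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fI}{\mathfrak I}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Bittner's presentation and the higher $K$-theory of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Kuijper, Merling and Zakharevich related the squares $K$-theory of complete varieties to the Grothendieck spectrum of varieties by a retraction, and asked which of the maps
$\Ks(\Blow_k)\to \Ks(\SmComp_k)\to \Ks(\Comp_k)\to K(\Var_k)$
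are equivalences. We answer this over every field. The third map is an equivalence, even over a Noetherian base. The other two are not: the first has a kernel of infinite rank on $K_1$, and the second has a kernel of infinite rank on $K_i$ for every $i\geq 1$. Thus Bittner's presentation by smooth complete varieties does not lift to these spectra. We also describe the homotopy fibers in terms of a complex of smooth models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Grothendieck ring of varieties over a field $k$ is defined by the relation $[X]=[Z]+[X\sm Z]$ for closed subvarieties $Z\subseteq X$. In characteristic $0$, Bittner \cite{Bit} showed that one can work with smooth complete varieties alone, subject to $[\emptyset]=0$ and
\[[\Bl_ZX]-[E]=[X]-[Z],\]
where $Z$ is smooth and $E$ is the exceptional divisor. By work of Zakharevich \cite{ZakA} and Campbell \cite{Cam}, the Grothendieck ring is $\pi_0$ of a spectrum $K(\Var_k)$. One would like to know how much of Bittner's theorem remains true for the spectrum.

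The squares $K$-theory of Campbell, Kuijper, Merling and Zakharevich \cite{CKMZ} makes this problem precise, since it builds spectra out of four-term relations. They consider the squares category $\Comp_k$ of complete varieties, its full subcategory $\SmComp_k$ of smooth varieties, and the subcategory $\Blow_k$ generated by blowup squares. These come with maps
\begin{equation}\label{eq:maps}
\Ks(\Blow_k)\longrightarrow \Ks(\SmComp_k)\longrightarrow \Ks(\Comp_k)\longrightarrow K(\Var_k),
\end{equation}
which are isomorphisms on $\pi_0$ in characteristic $0$. Their comparison theorem relates the last two spectra by a retraction.\footnote{The argument in \cite{CKMZ} exhibits $K(\Var_k)$ as a retract of $\Ks(\Comp_k)$, while the statement there is worded in the opposite direction. Both follow from Theorem~\ref{thm:comp}.} At the end of \cite[Section 4]{CKMZ} they ask which of the maps \eqref{eq:maps} are equivalences, what happens over other fields or base schemes, and whether the homotopy fibers can be identified.

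Since then, Calle and Sarazola \cite{CS} have compared squares $K$-theory with an $S_\bullet$-construction, Kuijper \cite{Kui} has compared it with assembler $K$-theory for squares categories with complements, and Ng \cite{Ng} has given a presentation of $K_1(\Var_k)$. To our knowledge, none of the three maps in \eqref{eq:maps} has been decided. In this paper we decide all three.

Completeness costs nothing. For every Noetherian scheme $S$ we prove that
\[\Ks(\Comp_S)\simeq K(\Var_S),\]
and that projective varieties already suffice (Theorem~\ref{thm:comp}). The proof filters both sides by the generic points of a variety. It uses neither resolution of singularities nor Nagata compactification.

Smoothness is different. Over every field, and for every $i\geq1$, the kernel of
\[K_i(\SmComp_k)\longrightarrow K_i(\Var_k)\]
has infinite rank (Theorem~\ref{thm:smooth}). The cause is a classical identity on threefolds. Blowing up a point of a curve and then the curve gives the same variety as blowing up the curve and then the fiber over the point. This is a relation among Bittner's relations, and squares of smooth varieties do not account for it. In dimension at most two, over a perfect field, the spectra do agree (Corollary~\ref{cor:low}). The first map in \eqref{eq:maps} is not an equivalence either, as was suspected in \cite{CKMZ}: its kernel on $K_1$ has infinite rank (Theorem~\ref{thm:blow}). Hence the composite $\Ks(\Blow_k)\to K(\Var_k)$ also fails to be an equivalence.

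Along the way we compute $\Ks(\SmComp_k)$ and $\Ks(\Blow_k)$ as extensions of suspension spectra (Theorem~\ref{thm:structure}). This identifies the fiber of the first map in \eqref{eq:maps}, and the graded pieces of the fiber of the second. The computation is modeled on Zakharevich's description of the dimension filtration of $K(\Var_k)$ \cite{ZakB}. The spaces that appear are higher-dimensional versions of the blow-up complex that Lonjou and Urech \cite{LU} attach to a surface.

\section{Flags of varieties}

In this section we recall the squares categories to be compared and rewrite their $K$-theory in terms of flags of closed subvarieties. We then set up two tools for filtering such flags.

Let $S$ be a Noetherian scheme. A \emph{variety} is a reduced separated $S$-scheme of finite type. It is \emph{complete} if it is proper over $S$, and \emph{projective} if it admits a closed immersion into some $\PP^n_S$. Locally closed subsets, including preimages, always carry the reduced structure, and ``cartesian'' refers to the category of varieties. A morphism is a \emph{piecewise isomorphism} if it is an isomorphism over each stratum of a finite filtration of the target by closed subsets. By Noetherian induction, this means that it is bijective and induces isomorphisms of residue fields. A proper piecewise isomorphism is therefore a homeomorphism, and being one is local on the target.

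A \emph{squares category} $\cC$ \cite[Section 1]{CKMZ} has a category of horizontal morphisms and a category of vertical morphisms, with the same objects and a common initial object. It also has a class of distinguished squares
\[\begin{tikzcd}[sep=small] A\ar[r]\ar[d]&B\ar[d]\\ C\ar[r]&D\end{tikzcd}\]
which contains the identity squares and is closed under both compositions. The category $T_p\cC$ has as objects the chains of $p$ horizontal morphisms, and as morphisms the rows of distinguished squares. One sets $\Ks(\cC)=\Omega|T_\bullet\cC|$ and $K_i(\cC)=\pi_i\Ks(\cC)$. In the following examples, disjoint union makes $\Ks(\cC)$ a connective spectrum.

\begin{example}
The squares category $\Var_S$ has all varieties as objects, open immersions as horizontal morphisms and closed immersions as vertical morphisms. A square is distinguished if it is cartesian and $D=B\cup C$. We put $K(\Var_S)=\Ks(\Var_S)$. In $\Var_{S,w}$ all morphisms are allowed vertically, and a square is distinguished if it is cartesian and $B\sm A\to D\sm C$ is a piecewise isomorphism. Its subcategory $\Var_{S,pw}$ has only the proper vertical morphisms. Over a field, $K(\Var_k)\to\Ks(\Var_{k,w})$ is an equivalence, and both spectra agree with those of \cite{ZakA,Cam}; see \cite[Proposition 2.13]{CKMZ}.
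\end{example}

\begin{example}
The squares category $\Comp_S$ has complete varieties as objects, closed immersions as horizontal morphisms, and all morphisms as vertical morphisms. A square is distinguished if it is cartesian and $B\sm A\to D\sm C$ is a piecewise isomorphism. Filtering $D\sm C$ shows that these are the horizontal composites of abstract blowup squares, as in \cite[Section 4]{CKMZ}. We write $\PVar_S$ for the full squares subcategory of projective varieties.
\end{example}

\begin{definition}
Let $\cA$ be one of the following four categories: all varieties, complete varieties, or projective varieties, each with all morphisms; or the category $\cA_{\mathrm{open}}$ of all varieties and open immersions. An object of $W_p\cA$ is a \emph{flag} $X_0\subseteq\dots\subseteq X_p$ of closed subvarieties of an object $X_p$ of $\cA$. Its \emph{interior} is $X_p\sm X_0$. A morphism $Y_\bullet\to X_\bullet$ is a morphism $f\colon Y_p\to X_p$ of $\cA$ with $f^{-1}(X_j)=Y_j$ for all $j$, which restricts to a proper piecewise isomorphism of interiors. Omitting and repeating terms makes $W_\bullet\cA$ a simplicial category. When $\cA$ consists of all varieties and all morphisms we write $W_\bullet$.
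\end{definition}

Replacing closed immersions by inclusions changes each $T_p$ by an equivalence of categories. With this understood, $W_\bullet\cA$ is $T_\bullet\Comp_S$ in the complete case and $T_\bullet\PVar_S$ in the projective case.

\begin{remark}\label{rem:comparison}
The comparison map of \cite{CKMZ} has the following description. Let $W_p^\circ\subseteq W_p$ be the full subcategory of flags with $X_0=\emptyset$, and let $iW_p^\circ$ be its groupoid of isomorphisms. Define $r\colon W_p\to W_p^\circ$ by $r(X_\bullet)=X_\bullet\sm X_0$, and give $W^\circ_\bullet$ the simplicial structure for which $r$ is simplicial. Define $t\colon T_p\Var_{S,pw}\to W_p^\circ$ by sending $U_0\subseteq\dots\subseteq U_p$ to the flag $(U_p\sm U_{p-j})_j$; this reverses the simplicial direction. We obtain a commutative diagram
\[\begin{tikzcd}
& W_\bullet\cA_{\mathrm{open}}\ar[r,"r"]\ar[d]& iW^\circ_\bullet\ar[d]& T^{\mathrm{op}}_\bullet\Var_S\ar[l,"t"']\ar[d]\\
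T_\bullet\Comp_S\ar[r]& W_\bullet\ar[r,"r"]& W^\circ_\bullet& T^{\mathrm{op}}_\bullet\Var_{S,pw}.\ar[l,"t"']
\end{tikzcd}\]
The natural maps $X_\bullet\sm X_0\to X_\bullet$ and $U_\bullet\sm U_0\to U_\bullet$ show that the four labeled arrows are levelwise homotopy equivalences. The bottom row gives a map $\Ks(\Comp_S)\to\Ks(\Var_{S,pw})$. Over a field, its composite with $\Ks(\Var_{k,pw})\to\Ks(\Var_{k,w})\simeq K(\Var_k)$ is the last map of \eqref{eq:maps}.
\end{remark}

Our first tool is an ordinal that measures the size of a variety. For $s\in S$, let $h(s)$ be the least ordinal exceeding $h(s')$ for every proper specialization $s'$ of $s$. This recursion is well founded because $S$ is Noetherian. For a point $x$ of a variety, lying over $s$, put
\[\delta(x)=\omega\cdot h(s)+\trdeg\bigl(k(x)/k(s)\bigr).\]
This depends only on $\Spec k(x)\to S$, and it drops strictly under proper specialization. Over a field it is the dimension of the closure of $x$.

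\begin{definition}
The \emph{rank} of a finite set of points with $\delta$-values $\delta_1\geq\dots\geq\delta_m$ is the ordinal $\omega^{\delta_1}+\dots+\omega^{\delta_m}$. The rank of a variety is the rank of its set of generic points. The rank of a flag is the rank of its interior.
\end{definition}

\begin{lemma}\label{lem:rank}
If $V\subseteq U$ is locally closed, then $\rk V\leq\rk U$, with equality exactly when $V$ is open and dense.
\end{lemma}

\begin{proof}
The generic points of $V$ are those generic points of $U$ which lie in $V$, together with finitely many proper specializations of the others. A finite sum of smaller powers of $\omega$ is less than $\omega^\delta$. So the rank drops unless $V$ contains every generic point of $U$.
\end{proof}

In particular, simplicial operators do not raise the rank of a flag, and morphisms preserve it. Over a field, we write $F_n$ for the part of a simplicial category of flags where the interior has dimension at most $n$, that is, where the rank is less than $\omega^{n+1}$. This gives an exhaustive filtration $F_nK$ of the $K$-theory spectrum, with $F_{-1}K\simeq0$ and successive cofibers $\gr_nK$. Replacing $X_p$ by the closure of the interior shows that, for complete or for smooth complete varieties, $F_nK$ is the squares $K$-theory of the varieties of dimension at most $n$.

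Our second tool computes such cofibers. Let $\mathbf B$ be the group completion functor from $E_\infty$-spaces to connective spectra. It preserves finite products, filtered colimits and geometric realizations. For a simplicial symmetric monoidal category with connected realization we put $K(\cC_\bullet)=\Sigma^{-1}\mathbf B|\cC_\bullet|$. We write $\Sym\cN$ for the free symmetric monoidal category on a category $\cN$.

\begin{lemma}\label{lem:cofiber}
Let $\cC'_\bullet\subseteq\cC_\bullet$ be simplicial symmetric monoidal categories with connected realizations. Suppose given subcategories $\cN_p\subseteq\cC_p$, disjoint from $\cC'_p$, such that $\cC'_\bullet\sqcup\cN_\bullet$ is a simplicial subcategory and each $\cC'_p\times\Sym\cN_p\to\cC_p$ is a homotopy equivalence. Put $\|\cN\|=|\cC'_\bullet\sqcup\cN_\bullet|/|\cC'_\bullet|$. Then there is an equivalence, natural in these data,
\[\Sigma^{-1}\Sigma^\infty\|\cN\|\xrightarrow{\ \sim\ }K(\cC_\bullet)/K(\cC'_\bullet).\]
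\end{lemma}

\begin{proof}
The natural maps $\Sigma^\infty_+M\to\mathbf BM$ give a square of simplicial spectra
\[\begin{tikzcd}[row sep=small]
\Sigma^\infty_+|\cC'_p|\ar[r]\ar[d]&\Sigma^\infty_+|\cC'_p\sqcup\cN_p|\ar[d]\\
\mathbf B|\cC'_p|\ar[r]&\mathbf B|\cC_p|.
\end{tikzcd}\]
In each degree the map of horizontal cofibers is $\Sigma^\infty_+|\cN_p|\to\mathbf B|\Sym\cN_p|$. This is an equivalence by the Barratt--Priddy--Quillen theorem \cite{Seg}. Now take geometric realizations.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory of complete varieties}

In this section we upgrade the retraction of \cite{CKMZ} to an equivalence.

\begin{theorem}\label{thm:comp}
For every Noetherian scheme $S$, the maps
\[\Ks(\PVar_S)\longrightarrow\Ks(\Comp_S)\longrightarrow\Ks(\Var_{S,pw})\longleftarrow K(\Var_S)\]
are equivalences of spectra. Over a field $k$ they are equivalences on each $F_n$, and the map $\Ks(\Var_{k,pw})\to\Ks(\Var_{k,w})$ is an equivalence as well.
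\end{theorem}

We will filter $W_\bullet\cA$ by rank, in the manner of Quillen's rank filtration \cite{Qui}, and show that the subquotients do not depend on $\cA$. Write $W_\bullet^{\leq\lambda}\cA$ and $W_\bullet^{<\lambda}\cA$ for the flags of rank $\leq\lambda$ and $<\lambda$.

Fix $\lambda>0$. Let $\cG_\lambda$ be the groupoid of $S$-schemes $G$ of rank $\lambda$ that are finite disjoint unions of spectra of finitely generated extensions of residue fields of $S$. Let $\cA_\lambda$ be the category of pairs $(X,G)$, where $X\in\cA$ and $G$ is a set of generic points of $X$ with $\rk G=\lambda$. A morphism $(Y,H)\to(X,G)$ is a morphism of $\cA$ which is an isomorphism over a neighborhood of $G$ and pulls $G$ back to $H$. There is a forgetful functor $\gamma\colon\cA_\lambda\to\cG_\lambda$. Finally, let $S^G$ be the smash product of copies of $\Delta^1/\partial\Delta^1$ indexed by the points of $G$.

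\begin{lemma}\label{lem:quotient}
There is a weak equivalence, natural in $\cA$, to the pointed homotopy colimit
\[|W^{\leq\lambda}_\bullet\cA|/|W^{<\lambda}_\bullet\cA|\longrightarrow\hocolim_{(X,G)\in\cA_\lambda}S^G.\]
\end{lemma}

\begin{proof}
A flag of rank $\lambda$ determines an object $(X_p,G)$ of $\cA_\lambda$, where $G$ is the set of generic points of the interior. By Lemma~\ref{lem:rank}, a simplicial operator either lowers the rank or leaves this pair unchanged. So in nerve degree $q$ the quotient is a wedge $\bigvee_\sigma Q_\sigma$ of pointed simplicial sets, indexed by the chains
\[\sigma=\bigl((X^0,G^0)\to\dots\to(X^q,G^q)=(X,G)\bigr)\]
in $\cA_\lambda$. A chain of flags over $\sigma$ is determined by its flag in $X$.

Let $U$ be the largest open subset of $X$ which is contained in $\overline G$ and over which all the maps of $\sigma$ are proper piecewise isomorphisms. It contains $G$. Let $P$ be the poset of closed subsets of $X$ containing $X\sm U$. The $p$-simplices of $Q_\sigma$ other than the basepoint are the chains $Z_0\subseteq\dots\subseteq Z_p$ in $P$ with $Z_0\cap G=\emptyset$ and $Z_p=X$. An element of $P$ equals $X$ exactly when it contains $G$. Thus
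\begin{equation}\label{eq:Q}
Q_\sigma=NP/(NP'\cup NP''),\qquad P'=\{Z\in P: Z\cap G\neq\emptyset\},\quad P''=\{Z\in P: Z\not\supseteq G\}.
\end{equation}

Define maps between $P$ and the poset $2^G$ of subsets of $G$ by $\rho(Z)=Z\cap G$ and $\iota(H)=(X\sm U)\cup\overline H$. Then $\rho\iota=\mathrm{id}$ and $\iota\rho\leq\mathrm{id}$. Since $P'$ and $P''$ are preimages under $\rho$, the resulting homotopy preserves their nerves. So $\rho$ induces a homotopy equivalence from $Q_\sigma$ to the cube $N(2^G)=(\Delta^1)^G$ modulo its boundary, which is $S^G$. The maps $\rho$ commute with the simplicial operators in $q$. Realizing in that direction proves the lemma.
\end{proof}

\begin{lemma}\label{lem:models}
For every $G\in\cG_\lambda$ the comma category $G/\gamma$ is contractible.
\end{lemma}

\begin{proof}
An object is a variety $X\in\cA$ with an identification of $G$ with some of its generic points. For $\cA_{\mathrm{open}}$, replace $X$ by the complement of its other irreducible components. In the other three cases replace $X$ by $\overline G$. This is a functor with a natural transformation to the identity, so we may restrict to the objects in which $G$ is dense. These form a preorder, since varieties are reduced and separated.

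The preorder is nonempty: choosing generators for the residue fields embeds $G$ in a disjoint union of projective spaces over $S$, where we take its closure. Any two objects $X$ and $X'$ receive morphisms from a third. For $\cA_{\mathrm{open}}$ take a common open neighborhood of $G$, and otherwise take the closure of $G$ in $X\times_SX'$. The preorder is therefore cofiltered, and so contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Lemma~\ref{lem:models} the functor $\gamma$ is homotopy cofinal. With Lemma~\ref{lem:quotient} this gives weak equivalences
\begin{equation}\label{eq:subquotient}
|W^{\leq\lambda}_\bullet\cA|/|W^{<\lambda}_\bullet\cA|\xrightarrow{\ \sim\ }\hocolim_{G\in\cG_\lambda}S^G\qquad(\lambda>0),
\end{equation}
compatible with the inclusion $W_\bullet\cA\subseteq W_\bullet$. In rank $0$ we have $W_p^{\leq0}\cA=\cA$, which has an initial object. Transfinite induction now shows that $|W_\bullet\cA|\to|W_\bullet|$ is an isomorphism on integral homology. Both sides are connected $H$-spaces, so it is a weak equivalence. It respects disjoint unions, and so induces an equivalence of spectra. Over a field, stopping the induction below $\omega^{n+1}$ proves the same for $F_n$.

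The diagram of Remark~\ref{rem:comparison} now gives the three equivalences. The last assertion follows because $K(\Var_k)\to\Ks(\Var_{k,w})$ is an equivalence.
\end{proof}

For the rest of the paper the base is a field $k$. Let $\cF_n=\cG_{\omega^n}$ be the groupoid of spectra of finitely generated extensions of $k$ of transcendence degree $n$. For the assembler model of $K(\Var_k)$, the next statement is a theorem of Zakharevich \cite{ZakB}. We prove it for flags because we will need the specific equivalence. The proof uses a stable rank filtration, an idea that goes back to Rognes \cite{Rog}.

\begin{proposition}\label{prop:graded}
There is an equivalence $\gr_n\Ks(\Comp_k)\simeq\Sigma^\infty_+|\cF_n|$.
\end{proposition}

\begin{proof}
We may work with $W_\bullet$. Let $V^{\leq\lambda}_\bullet$ and $V^{<\lambda}_\bullet$ consist of the flags for which every connected component of the interior has rank $\leq\lambda$, respectively $<\lambda$. These are simplicial symmetric monoidal subcategories, and $F_{n-1}W_\bullet=V_\bullet^{<\omega^n}$. Let $\cN^\lambda_p$ consist of the flags with connected interior of rank $\lambda$. Lemma~\ref{lem:cofiber} applies to these data. Its first hypothesis follows from Lemma~\ref{lem:rank}. The second can be checked after applying $r$, where it holds because morphisms in $W_p^\circ$ are homeomorphisms. Hence
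\[K(V^{\leq\lambda}_\bullet)/K(V^{<\lambda}_\bullet)\simeq\Sigma^{-1}\Sigma^\infty\|\cN^\lambda\|.\]

Suppose that $\omega^n<\lambda<\omega^{n+1}$, so that every $G\in\cG_\lambda$ has at least two points. In nerve degree $q$ the space $\|\cN^\lambda\|$ is a wedge of quotients as in \eqref{eq:Q}, except that $P'$ now also contains those $Z$ for which $X\sm Z$ is disconnected. (This larger $P'$ is still closed upwards, since a dense subset of a disconnected space is disconnected.) Let $Z^*$ be the set of points lying on at least two irreducible components of $X$. The map $Z\mapsto Z\cup Z^*$ dominates the identity of $P$, preserves $P''$, and takes all of $P$ into $P'$. It therefore contracts $NP/(NP'\cup NP'')$. So $\|\cN^\lambda\|$ is contractible, and $K(V_\bullet^{\leq\omega^n})\to K(F_nW_\bullet)$ is an equivalence.

For $\lambda=\omega^n$ the interiors are irreducible, so \eqref{eq:subquotient} gives a weak equivalence
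\begin{equation}\label{eq:fields}
\|\cN^{\omega^n}\|\longrightarrow S^1\wedge|\cF_n|_+ .
\end{equation}
It records the function field of the interior and the step at which the generic point enters the flag.
\end{proof}

\section{Squares of smooth varieties}

Let $\SmComp_k\subseteq\Comp_k$ be the full squares subcategory of smooth varieties. These may be disconnected and of mixed dimension. In this section we classify its distinguished squares and determine how $\Blow_k$ sits inside it.

The key fact is a version of a classical result usually attributed to Moishezon; compare \cite[Theorem 1.1]{ESB}. We include a proof, since we need it over all fields and without projectivity.

\begin{lemma}\label{lem:rigid}
Let $f\colon Y\to X$ be a proper birational morphism of connected smooth varieties. Let $Z\subsetneq X$ be a smooth closed subvariety such that $f$ is an isomorphism over $X\sm Z$ and $f^{-1}(Z)$ is smooth. Then $f$ is the blowup of a union of connected components of $Z$.
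\end{lemma}

\begin{proof}
We can treat the components of $Z$ one at a time, by removing the others from $X$. So assume that $Z$ is connected of codimension $c$ and that $f$ is not an isomorphism. The fibers of $f$ are connected, so $E=f^{-1}(Z)$ is connected, and hence irreducible. A proper birational \'etale morphism is an isomorphism. Thus the Jacobian $f^*\omega_X\to\omega_Y$ vanishes somewhere, and it vanishes only on $E$. It follows that $E$ is a divisor and that the Jacobian has divisor $aE$ with $a\geq1$.

Let $\pi\colon X'\to X$ be the blowup of $Z$ and put $F=\pi^{-1}(Z)$. The Jacobian of $\pi$ has divisor $(c-1)F$. The rational map $X'\dashrightarrow Y$ is defined at the generic point of $F$ and sends it into $E$. The chain rule then gives $a\leq c-1$.

Fix $y\in E$ and a local equation $e$ of $E$ at $y$. Choose \'etale coordinates $x_1,\dots,x_n$ near $f(y)$ in which $Z$ is given by $x_1=\dots=x_c=0$. For $j\leq c$ write $f^*x_j=ey_j$. Then
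\[f^*(dx_1\wedge\dots\wedge dx_c)=e^{c-1}\Bigl(e\,dy_1\wedge\dots\wedge dy_c+\sum_j\pm y_j\,de\wedge dy_1\wedge\dots\wedge\widehat{dy_j}\wedge\dots\wedge dy_c\Bigr).\]
Hence $e^a$ lies in the ideal $e^{c-1}(e,y_1,\dots,y_c)$ of $\mathcal O_{Y,y}$. As $a\leq c-1$, this forces $a=c-1$, and some $y_j$ must be a unit. So the ideal of $Z$ generates the ideal of $E$, and $f=\pi g$ for a morphism $g$ with $g^*F=E$. Comparing Jacobians shows that $g$ is \'etale. Being proper and birational, it is an isomorphism.
\end{proof}

Call a connected component of $X_p$ \emph{active} in the flag $X_\bullet$ if it is not contained in $X_0$.

\begin{corollary}\label{cor:centers}
A morphism $f\colon Y_\bullet\to X_\bullet$ of $T_p\SmComp_k$ induces a bijection on active components. If $Y$ corresponds to $X$, then $f_X\colon Y\to X$ is the blowup of a unique smooth closed $C\subseteq X_0\cap X$ of codimension at least $2$ everywhere, possibly empty. We call $C$ the \emph{center} of $f$ on $X$. Moreover:
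\begin{enumerate}
\item $C$ is a union of components of $X_j\cap X$ whenever $X\not\subseteq X_j$.
\item If an active component of an iterated face of $X_\bullet$ is not a component of $X_p$, then the corresponding face of $f$ has empty center on it.
\end{enumerate}
\end{corollary}

\begin{proof}
On interiors $f$ is finite and birational with normal target, so it is an isomorphism. This gives the bijection. Applying Lemma~\ref{lem:rigid} to $Z=X_j\cap X$ gives the description of $f_X$ and (1); here $C$ is the locus over which $f_X$ is not an isomorphism. A component as in (2) is a component of some $X_j\cap X\neq X$ which is not contained in $X_0$. By (1) it is disjoint from $C$.
\end{proof}

For a smooth closed subvariety $Z$ of a smooth complete variety $X$, the \emph{blowup square} $s(X,Z)$ has bottom row $Z\subseteq X$ and top row $E\subseteq\Bl_ZX$. The blowup of a component along itself is empty.

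\begin{definition}
Let $\Blow_k^{\min}$ be the smallest squares subcategory of $\SmComp_k$ containing all blowup squares. Let $\Blow_k$ be the smallest one which in addition contains the squares whose vertical maps are isomorphisms and is closed under disjoint unions.
\end{definition}

\begin{remark}
In \cite{CKMZ} the category $\Blow_k$ is described as generated by blowup squares, and it is also used as a symmetric monoidal category. We have made the latter closure properties explicit. Theorem~\ref{thm:blow} is proved for both categories, so the answer to the question of \cite{CKMZ} does not depend on this convention.
\end{remark}

Call a morphism $f$ of $T_p\SmComp_k$ \emph{full} if, for every active $X$ with nonempty center $C$, the map $f_X$ is the blowup of a smooth closed $Z'\subsetneq X$ that contains every $X_j\cap X$ different from $X$. Such a $Z'$ is the disjoint union of $C$ and a smooth divisor, possibly empty. For $p=1$ this defines full squares. By Corollary~\ref{cor:centers}(2), a morphism is full exactly when all its squares are.

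\begin{lemma}\label{lem:full}
Every square of $\Blow_k$ is full. Conversely, a full morphism between flags all of whose components are active belongs to $T_p\Blow_k$.
\end{lemma}

\begin{proof}
The generating squares and the identity squares are full, and so are disjoint unions of full squares. Consider a horizontal composite over $X_0\subseteq X_1\subseteq X_2$ and an active component $X$. The required $Z'$ is supplied by the left square if $X\subseteq X_1$, and by the right square otherwise. Next consider a vertical composite $X''\xrightarrow{g}X'\xrightarrow{f}X$ of active components, where we may assume that neither map is an isomorphism. Let $Z''\subseteq X'$ witness fullness of the upper square. It is smooth and contains the exceptional divisor of $f$, which is therefore a union of its components. So $f(Z'')$ is smooth, and it witnesses fullness of the composite. This proves the first claim.

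For the converse we may assume that $X_p=X$ is connected and that the center $C$ is nonempty. Let $E$ be the exceptional divisor, let $X_j$ be the last term different from $X$, and insert $Z'$ into the flag after $X_j$. The square over $Z'\subseteq X$ is a blowup square, and the squares to its right are identity squares. Each square to its left is the disjoint union of the identity square on $E\to C$ and a square whose vertical maps are isomorphisms. All of these lie in $\Blow_k$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory of smooth complete varieties}

In this section we compute $\Ks(\SmComp_k)$ and $\Ks(\Blow_k)$ in terms of the following simplicial sets, and then describe the homotopy fibers in \eqref{eq:maps}.

\begin{definition}
Let $\sigma=(X^0\to\dots\to X^q)$ be a chain of birational morphisms of connected smooth complete varieties. A smooth closed $Z\subsetneq X^q$ is \emph{adapted} to $\sigma$ if each $X^j\to X^q$ is the blowup of a union of components of $Z$. The preimages of $Z$ then form a column of $q$ distinguished squares. We call $Z$ \emph{fully adapted} if these squares are full. Let
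\[\fI\subseteq\fB'\subseteq\fB\]
be the simplicial sets of chains of isomorphisms, of chains that have a fully adapted subvariety, and of chains that have an adapted subvariety. A subscript $n$ restricts to varieties of dimension $n$.
\end{definition}

Thus $\fI\simeq\coprod_{[X]}B\Aut(X)$. The edges of $\fB$ are the blowups with smooth center, and they all lie in $\fB'$. The higher simplices of $\fB$ record that blowups with disjoint centers commute.

\begin{theorem}\label{thm:structure}
Let $(\cC,\fC)$ be $(\SmComp_k,\fB)$ or $(\Blow_k,\fB')$. The following hold compatibly with the inclusion $\Blow_k\subseteq\SmComp_k$.
\begin{enumerate}
\item There is an equivalence $\gr_n\Ks(\cC)\simeq\Sigma^\infty_+\fC_n$. Under it, the map to $\gr_n\Ks(\Comp_k)$ is induced by the function field map $\fC_n\to N\cF_n$.
\item There is a cofiber sequence
\[\Sigma^\infty_+\fI\longrightarrow\Ks(\cC)\xrightarrow{\ \psi\ }\Sigma^\infty(\fC/\fI)=\bigvee_n\Sigma^\infty(\fC_n/\fI_n).\]
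The restriction of the $n$th component $\psi_n$ to $F_n\Ks(\cC)$ is the composite
$F_n\Ks(\cC)\to\Sigma^\infty_+\fC_n\to\Sigma^\infty(\fC_n/\fI_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cT_\bullet=T_\bullet\cC$. For a set $J$ of nonnegative integers, let $\cT_p^J\subseteq\cT_p$ have all objects, and those morphisms whose center is empty on every active component of dimension not in $J$. By Corollary~\ref{cor:centers}(2) these form a simplicial symmetric monoidal subcategory. Let $\cR_p^n\subseteq\cT_p$ be the full subcategory of flags with $X_p$ connected, active and of dimension $n$, and let $i\cR^n_p$ be its groupoid of isomorphisms.

Deleting the inactive components is an endofunctor of $\cT^J_p$ with a natural transformation to the identity; for $\Blow_k$ this uses Lemma~\ref{lem:full}. Since morphisms are bijective on active components, we obtain homotopy equivalences
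\begin{equation}\label{eq:free}
\Sym\Bigl(\coprod_{n\in J}\cR^n_p\sqcup\coprod_{n\notin J}i\cR^n_p\Bigr)\xrightarrow{\ \sim\ }\cT^J_p .
\end{equation}
The same holds for $F_m\cT^J_p$, with the coproducts restricted to $n\leq m$.

(1) A face of a flag in $\cR^n_p$ either lies in $\cR^n_{p-1}$ and has the same ambient variety, or lies in $F_{n-1}$. So Lemma~\ref{lem:cofiber} gives $\gr_nK(\cT_\bullet)\simeq\Sigma^{-1}\Sigma^\infty\|\cR^n\|$. By Corollary~\ref{cor:centers} and Lemma~\ref{lem:full}, in nerve degree $q$ the space $\|\cR^n\|$ is
\[\bigvee_{\sigma\in(\fC_n)_q}N(P_\sigma\cup\{X^q\})\big/\bigl(NP_\sigma\sqcup\{X^q\}\bigr),\]
where $P_\sigma$ is the poset of adapted, respectively fully adapted, subvarieties. This poset has a least element, namely the center of $X^0\to X^q$. So $NP_\sigma$ is contractible. Sending $P_\sigma$ to $0$ and $X^q$ to $1$ therefore gives a weak equivalence from each summand to $\Delta^1/\partial\Delta^1$. These assemble to a weak equivalence $\|\cR^n\|\to S^1\wedge(\fC_n)_+$.

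In the notation of the proof of Proposition~\ref{prop:graded}, we have $F_n\cT_\bullet\subseteq V_\bullet^{\leq\omega^n}$ and $\cR^n_p\subseteq\cN_p^{\omega^n}$. The equivalence just constructed lifts \eqref{eq:fields}. The naturality in Lemma~\ref{lem:cofiber} now proves (1).

(2) The same argument gives $\gr_nK(\cT^\emptyset_\bullet)\simeq\Sigma^\infty_+\fI_n$. The flags $\emptyset\subseteq\dots\subseteq\emptyset\subseteq X\subseteq\dots\subseteq X$ define a map $\Delta^1\times\fI\to|\cT^\emptyset_\bullet|$ which sends both ends into the contractible space $|F_{-1}\cT_\bullet^\emptyset|$. It induces a filtered map $\Sigma^\infty_+\fI\to K(\cT^\emptyset_\bullet)$. This is an equivalence on graded pieces, and hence an equivalence.

Let $M$ be the filtered spectrum $K(\cT_\bullet)/K(\cT^\emptyset_\bullet)$. We have shown that $\gr_nM\simeq\Sigma^\infty(\fC_n/\fI_n)$, and it remains to split the filtration. Consider
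\[M_n=K(F_n\cT_\bullet^{\{n\}})/K(F_n\cT^\emptyset_\bullet)\longrightarrow F_nM\longrightarrow\gr_nM.\]
By \eqref{eq:free}, the composite is already an equivalence in each simplicial degree $p$: up to the common shift, both ends are the cofiber of $\Sigma^\infty_+|i\cR^n_p|\to\Sigma^\infty_+|\cR^n_p|$. By induction $\bigvee_{n\leq m}M_n\to F_mM$ is an equivalence for every $m$. Passing to the colimit proves (2).
\end{proof}

For a finitely generated extension $L/k$, the smooth complete models of $L$, up to isomorphism of models, form a poset under domination. Let $\fB(L)$ be the part of its nerve formed by the chains that lie in $\fB$. The group $\Aut(L/k)$ acts on it.

\begin{corollary}\label{cor:fibers}
Let $k$ be any field.
\begin{enumerate}
\item The homotopy fiber of $\Ks(\Blow_k)\to\Ks(\SmComp_k)$ is $\Sigma^{-1}\Sigma^\infty(\fB/\fB')$.
\item The homotopy fiber $\Phi$ of $\Ks(\SmComp_k)\to\Ks(\Comp_k)\simeq K(\Var_k)$ has an exhaustive filtration with $F_{-1}\Phi\simeq0$ and
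\[\gr_n\Phi\simeq\bigvee_{[L]}\fib\bigl(\Sigma^\infty_+\fB(L)\to\mathbb S\bigr)_{h\Aut(L/k)},\]
where $L$ runs over the isomorphism classes of finitely generated extensions of transcendence degree $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), compare the two cofiber sequences of Theorem~\ref{thm:structure}(2). For (2), the homotopy fiber of $\fB_n\to N\cF_n$ over $L$ is the simplicial set of chains in $\fB_n$ together with an identification of their function field with $L$. Choosing one representative of each model retracts it by deformation onto $\fB(L)$. Hence $\fB_n\simeq\coprod_{[L]}\fB(L)_{h\Aut(L/k)}$ over $N\cF_n$, and Theorem~\ref{thm:structure}(1) applies.
\end{proof}

\begin{corollary}\label{cor:low}
If $k$ is perfect, then $F_2\Ks(\SmComp_k)\to F_2K(\Var_k)$ is an equivalence. If $k$ has characteristic $0$, then all the maps in \eqref{eq:maps} are surjective on $K_1$.
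\end{corollary}

\begin{proof}
Let $k$ be perfect. In transcendence degree at most $1$, the complex $\fB(L)$ is a point. In transcendence degree $2$, the smooth complete models are the regular projective ones, and they exist \cite{Lip}. Lonjou and Urech form a cube complex on these vertices, in which a model and a finite set of its closed points span the cube of blowups of all subsets. They prove that it is $\mathrm{CAT}(0)$, and so contractible \cite[Theorem 1.1]{LU}. Triangulating each cube by chains of subsets gives $\fB(L)$. Thus $F_2\Phi\simeq0$.

In characteristic $0$, smooth complete models exist by Hironaka's theorem, and any two are joined by blowups and blowdowns with smooth centers \cite[Theorems 0.1.1 and 0.3.1]{AKMW}. So every $\fB(L)$ is connected, and $\pi_0\Phi=0$. The fiber of the first map has vanishing $\pi_0$ over any field, because $\fB'$ contains the $1$-skeleton of $\fB$.
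\end{proof}

\section{Failure of Bittner's presentation in higher degrees}

In this section we show that the first two maps in \eqref{eq:maps} are not equivalences. In both cases we detect classes by counting centers of blowups. Lin, Shinder and Zimmermann \cite{LSZ,LS} use counts of this kind that are independent of the chosen factorization of a birational map. The counts that serve our purpose are ones that do depend on it.

\begin{theorem}\label{thm:smooth}
For every field $k$ and every $i\geq1$, the kernel of
\[K_i(\SmComp_k)\longrightarrow K_i(\Comp_k)\cong K_i(\Var_k)\]
has infinite rank. Infinitely many independent classes in it come from $F_3\Ks(\SmComp_k)$.
\end{theorem}

We first construct an invariant. Let $A$ be the free abelian group on symbols $e_d$ for $d\in\ZZ$. For a blowup $f$ of a smooth complete threefold $X$ along a smooth center, put
\[\chi(f)=\sum_C e_{\deg N_{C/X}}\in A,\]
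where $C$ runs over the one-dimensional components of the center. In a $2$-simplex of $\fB_3$, the center of the composite is the disjoint union of the other two centers, with the same normal bundles. So $\chi$ defines a simplicial map $\fB_3/\fI_3\to BA$. Together with $\psi_3$ and the Hurewicz map, it gives homomorphisms
\[\theta_i\colon K_i(\SmComp_k)\longrightarrow\pi_i\Sigma^\infty(\fB_3/\fI_3)\longrightarrow H_i(BA;\ZZ)=\Lambda^iA\qquad(i\geq1).\]

\begin{example}\label{ex:loop}
Let $X$ be a connected smooth complete threefold. Let $C\subseteq X$ be a smooth connected closed curve with $\deg N_{C/X}=d$, and let $x\in C(k)$. On $\Bl_xX$, the ideal of $C$ generates the product of the ideals of the exceptional divisor and of the strict transform $\widetilde C$. On $\Bl_CX$, the ideal of $x$ generates the ideal of the fiber $F\cong\PP^1$ over $x$. Hence the blowup $Y$ of $X$ along the product of the ideals of $x$ and $C$ fits into a square
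\[\begin{tikzcd}
Y\ar[r,"\widetilde C"]\ar[d,"F"']&\Bl_xX\ar[d,"x"]\\
\Bl_CX\ar[r,"C"']&X
\end{tikzcd}\]
of blowups with the indicated smooth centers. Its four edges form a loop in $\fB(k(X))$. The normal bundle of $\widetilde C$ is $N_{C/X}(-x)$, of degree $d-2$. That of $F$ is an extension of $\mathcal O(-1)$ by $\mathcal O$. So the value of $\chi$ on the loop is
\[a(d)=e_{d-2}-e_d-e_{-1}.\]
The elements $a(d)$ with $d<0$ are linearly independent, since the lowest index occurring in $a(d)$ is $d-2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix integers $d_1<\dots<d_i<0$. We construct a class $\alpha$ in the kernel, coming from $F_3$, with
\begin{equation}\label{eq:value}
\theta_i(\alpha)=\pm\,a(d_1)\wedge\dots\wedge a(d_i).
\end{equation}
These values are linearly independent as the $d_j$ vary, so this will prove the theorem.

Suppose first that $k$ is a prime field. Blow up rational points, starting from $\PP^2$, until the surface has at least $i$ rational points, and then blow up $i$ of them. This produces disjoint curves $C_1,\dots,C_i\cong\PP^1$ of self-intersection $-1$. By blowing up further rational points on them, we obtain a surface $X'$ on which $C_j^2=d_j$. In $X=X'\times\PP^1$ the curves $C_j\times\{0\}$ are disjoint and have normal bundles of degree $d_j$. Choose a rational point on each, and put $L=k(X)$.

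Let $\Gamma=\partial(\Delta^1\times\Delta^1)$ be the circle with four edges. Performing the modifications of Example~\ref{ex:loop} independently along the $i$ curves assigns a model of $L$ to each vertex of the torus $\Gamma^i$. A simplex of $\Gamma^i$ lies in a product of edges, so it corresponds to blowing up pairwise disjoint smooth centers. We therefore have a simplicial map $\Gamma^i\to\fB(L)$. Its composite with $\chi$ sends the $j$th circle to $\pm a(d_j)$, and so sends the fundamental class to the right-hand side of \eqref{eq:value}.

The top cell of a torus splits off stably. So the fundamental class is the Hurewicz image of an element $\tau\in\pi_i\fib(\Sigma^\infty_+\Gamma^i\to\mathbb S)$. Let $\alpha$ be the image of $\tau$ under
\[\fib(\Sigma^\infty_+\Gamma^i\to\mathbb S)\longrightarrow\gr_3\Phi\xleftarrow{\ \sim\ }F_3\Phi\longrightarrow F_3\Ks(\SmComp_k).\]
Here the first map comes from Corollary~\ref{cor:fibers}, and the second is an equivalence by Corollary~\ref{cor:low}. As $\alpha$ comes from the fiber $\Phi$, it vanishes in $K_i(\Comp_k)$. Its image in $\gr_3\Ks(\SmComp_k)\simeq\Sigma^\infty_+\fB_3$ is the image of $\tau$. The last sentence of Theorem~\ref{thm:structure} now gives \eqref{eq:value}.

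For general $k$, construct $\alpha$ over the prime field $k_0$ and extend scalars. Since $k_0$ is perfect, this defines compatible filtered functors on $\SmComp$ and on $\Comp$. So the new class again lies in the kernel. The threefolds above are geometrically connected, and on such varieties extension of scalars carries $\cR^3_p$ to $\cR^3_p$. On the corresponding summand of $\gr_3$ it therefore commutes with the equivalence of Theorem~\ref{thm:structure}(1). Thus the new class maps to the class of the torus over $k$, and \eqref{eq:value} still holds.
\end{proof}

\subsection*{Blowup squares}

The remaining map fails for a simpler reason: $\Blow_k$ does not always know that blowups with disjoint centers can be performed one at a time.

\begin{theorem}\label{thm:blow}
Let $k$ be any field and let $\cD$ be $\Blow_k$ or $\Blow^{\min}_k$. Then the kernel of $K_1(\cD)\to K_1(\SmComp_k)$ has infinite rank. Hence so does the kernel of $K_1(\cD)\to K_1(\Var_k)$.
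\end{theorem}

To cover both categories we argue directly with the nerve. For a squares category $\cC$, let $\Sq(\cC)$ be the abelian group generated by the distinguished squares, subject to the relations that a horizontal or vertical composite is the sum of its factors.

\begin{lemma}\label{lem:H2}
If $\cD\subseteq\cC$ are squares categories with the same objects, then $\Sq(\cD)\to\Sq(\cC)$ and $H_2|T_\bullet\cD|\to H_2|T_\bullet\cC|$ have isomorphic kernels.
\end{lemma}

\begin{proof}
Let $N'\subseteq|T_\bullet\cC|$ be the union of the nerves of the horizontal and vertical categories. These are contractible and meet in the set of objects. So $H_2(N')=0$, and $H_1(N')$ depends only on the set of objects. The normalized double complex of the pair $(|T_\bullet\cC|,N')$ is concentrated in bidegrees $(p,q)$ with $p,q\geq1$, and its second homology group is $\Sq(\cC)$. The lemma follows from the natural exact sequence
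\[0\to H_2|T_\bullet\cC|\to\Sq(\cC)\to H_1(N').\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
For $m\geq3$ and a square of $\cD$, let $\kappa_m$ be the number of active components of its bottom row which are isomorphic to $\PP^m$ and have center isomorphic to $\PP^1\sqcup\PP^1$. By Corollary~\ref{cor:centers}(2), $\kappa_m$ is additive under horizontal composition.

For vertical composition, consider active components $X''\xrightarrow{g}X'\xrightarrow{f}X$ with centers $C'\subseteq X'$ and $C\subseteq X$. Additivity is clear if one center is empty. If neither is, we claim that none of $f$, $g$, $fg$ is counted. The map $g$ is not, because $X'$ has Picard rank at least $2$. The center of $fg$ is $C\sqcup f(C')$. Since the lower square is full (Lemma~\ref{lem:full}), $f(C')$ lies in a divisor disjoint from $C$. If $X\cong\PP^m$, this forces $C$ to be finite, which proves the claim. Thus $\kappa_m$ is a homomorphism $\Sq(\cD)\to\ZZ$.

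Let $L_1,L_2$ be disjoint lines in $X=\PP^m$, and let $X'=\Bl_{L_1}X$ have exceptional divisor $E$. Let $u$ and $v$ be the left and right squares of the following diagram in $\SmComp_k$:
\[\begin{tikzcd}[row sep=small]
E\ar[r]\ar[d]&E\sqcup L_2\ar[r]\ar[d]&X'\ar[d]\\
L_1\ar[r]&L_1\sqcup L_2\ar[r]&X.
\end{tikzcd}\]
One horizontal and two vertical compositions give the relations
\begin{align*}
s(X,L_1)&=u+v,\\
s(X,L_1\sqcup L_2)&=s(X',E\sqcup L_2)+v,\\
s(L_1\sqcup L_2,L_1)&=s(E\sqcup L_2,E)+u
\end{align*}
in $\Sq(\SmComp_k)$. Therefore the element
\[z_m=s(X,L_1\sqcup L_2)-s(X',E\sqcup L_2)-s(X,L_1)+s(L_1\sqcup L_2,L_1)-s(E\sqcup L_2,E)\]
of $\Sq(\cD)$ maps to zero. On the other hand $\kappa_m(z_m)=1$, and $\kappa_m(z_{m'})=0$ for $m'\neq m$. By Lemma~\ref{lem:H2}, the $z_m$ are linearly independent elements of the kernel of $H_2|T_\bullet\cD|\to H_2|T_\bullet\SmComp_k|$.

It remains to pass to homotopy groups. Both categories contain the squares $s(A\sqcup B,A)$ and $s(A\sqcup B,B)$ for all objects $A$ and $B$. By \cite[Theorem 3.1]{CKMZ}, it follows that each $K_0$ is the abelian group generated by the objects, modulo $[\emptyset]=0$ and the four-term relations of the squares. The relations in $\cD$ include invariance under isomorphism and additivity for disjoint unions. By Corollary~\ref{cor:centers}, these and the blowup relations imply all the relations in $\SmComp_k$. So $|T_\bullet\cD|\to|T_\bullet\SmComp_k|$ is an isomorphism on $\pi_1$.

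In particular, $z_m$ maps to zero in the group homology $H_2(\pi_1|T_\bullet\cD|)$. By Hopf's exact sequence, $z_m$ is the Hurewicz image of some $\alpha_m\in\pi_2|T_\bullet\cD|=K_1(\cD)$. The image of $\alpha_m$ in $K_1(\SmComp_k)$ has trivial Hurewicz image. It is therefore torsion, because the rational Hurewicz map of a connected infinite loop space is injective \cite[Appendix]{MM}. Nonzero multiples of the $\alpha_m$ are the required independent elements of the kernel.
\end{proof}

Theorems~\ref{thm:comp}, \ref{thm:smooth} and~\ref{thm:blow} show that, over every field, the third map in \eqref{eq:maps} is the only equivalence. Our obstructions all concern injectivity, and Corollary~\ref{cor:low} proves surjectivity only on $K_1$. We leave the following open.

\begin{question}
If $k$ has characteristic $0$, is $K_i(\SmComp_k)\to K_i(\Var_k)$ surjective for $i\geq2$?
\end{question}

\end{document}
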